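# Spatially distributed spin squeezing certifies genuine network entanglement of arbitrarily many atomic clouds

Claude

*Autonomous unpublished manuscript*

**Splitting a spin-squeezed Bose-Einstein condensate entangles its parts, and genuine five-partite entanglement has been reported in this way. Such a certificate does not show that all parts share a common source, because smaller entangled states can be combined locally into genuinely multipartite ones. Here we determine when second moments exclude every such preparation. We prove that a bosonic Gaussian state can be assembled in a given network of sources if and only if its covariance matrix satisfies a semidefinite condition. This yields a closed-form witness from two spin settings, which is exact for symmetric Gaussian states and valid for arbitrary atom number fluctuations. A steering version requires only one trusted part. For an ideal condensate of $N$ atoms the witness certifies up to $N/\ln N$ parts. Asymptotically, no number-conserving few-body test can go further, even for ordinary genuine multipartite entanglement.**

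The meaning of multipartite entanglement depends on which preparations are to be excluded. A state of $m$ systems is usually called genuinely $m$-partite entangled if it is not biseparable, that is, not a mixture of states that each factorize across some bipartition. A chain of independent entangled pairs already meets this condition. Navascués et al. therefore proposed to exclude everything that can be made from sources of at most $m-1$ parties by local operations and shared randomness [1]. This stronger property is called genuine network entanglement.

Spatially separated entanglement in condensates was observed in [2–4]. Kunkel et al. [2] used Einstein-Podolsky-Rosen (EPR) steering [5] to witness genuine five-partite entanglement, and further spin and steering criteria followed [6–8]. Splitting nonclassical light is known to give genuine multipartite entanglement [9], and it was recently proved that every Gaussian state entangled across all bipartitions has this property [10, 11]. None of these results excludes a network preparation.

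For networks, entangled states supported on the symmetric subspace have been excluded [12], and covariance matrices have provided necessary conditions [13–16]. An exact criterion was recently found for fermionic Gaussian states [17]. It relies on parity superselection and on anticommutation relations, which bosons lack. Here we give the exact criterion for bosons and apply it to the split condensate. All results are analytical, and no experimental data are analyzed. Proofs are given in the Supplementary Materials.

A network is a family of subsets $X\subseteq\{1,\dots,m\}$ covering all parties, with one source for each subset. Its states are

$$
\rho=\int d\mu(\lambda)\,\Big(\bigotimes_i\Lambda_i^\lambda\Big)\Big(\bigotimes_X\sigma_X^\lambda\Big) \tag{1}
$$

and their trace-norm limits. The source states $\sigma_X^\lambda$ and local channels $\Lambda_i^\lambda$ are arbitrary, and $\lambda$ is known to all parties. The *network depth* $k(\rho)$ is the smallest $k$ for which sources of at most $k$ parties suffice. Biseparable states have $k(\rho)\le m-1$, and genuine network entanglement means $k(\rho)=m$.

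Let $\hat R_\alpha$ be finitely many observables with finite second moments, each belonging to one party. We use their complex covariance matrix $\Gamma_{\alpha\beta}=\langle\hat R_\alpha\hat R_\beta\rangle-\langle\hat R_\alpha\rangle\langle\hat R_\beta\rangle$.

**Result 1.** *Every state of a network satisfies*

$$
\Gamma=C+\sum_X\Gamma_X , \tag{2}
$$

*where*

1. *$C$ is real and positive semidefinite;*
2. *$\Gamma_X$ is Hermitian, positive semidefinite, and zero outside the rows and columns of the parties in $X$;*
3. *$(\Gamma_X)_{\alpha\beta}$ is real whenever $\alpha$ and $\beta$ belong to different parties.*

*Conversely, let the $\hat R_\alpha$ be the quadratures of finitely many bosonic modes. If (2) holds, the Gaussian state with this covariance can be prepared in the network, with Gaussian sources and channels.*

A semidefinite program therefore decides network entanglement for all bosonic Gaussian states, in every network. For single-party sources it reduces to the separability criterion of Werner and Wolf [18]. A decomposition with property 2 goes back to Åberg et al. [13] (see also [15]). Property 3, together with the reality of $C$, is what makes the test sufficient.

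We now take two observables $\hat Q_i,\hat P_i$ per party and write $c_i=\langle[\hat Q_i,\hat P_i]\rangle/2i$. In the condensate these are the local spins $\hat F_i(0)$ and $\hat F_i(\pi/2)$ of [2], and $c_i$ is a population difference close to the local atom number. For large atom numbers they reduce, after rescaling, to quadratures with $c_i=1$.

We first consider steering. Only party $\mathrm A=1$ is trusted, with known $c_1>0$. The other parties form B and may perform arbitrary measurements. With $\hat Q_{\rm B}=\sum_{j>1}\hat Q_j$, and likewise $\hat P_{\rm B}$, define

$$
S_{\rm A|B}=\frac{\Delta^2(Q_1-gQ_{\rm B})\,\Delta^2(P_1-hP_{\rm B})}{c_1^2},\qquad s_{\rm A}=\frac{\Delta^2Q_1}{c_1},
$$

$$
D=\frac1{2c_1}\sum_{j>1}\big[\Delta^2(Q_1-Q_j)+\Delta^2(P_1-P_j)\big].
$$

**Result 2.** *If $gh<0$ and $s_{\rm A}<1$, every state of network depth at most $k$ obeys*

$$
D-(m-1)-\frac{1-\sqrt{S_{\rm A|B}}}{|gh|}\ \ge\ (m-k)\,\frac{(1-s_{\rm A})^2}{2s_{\rm A}} . \tag{3}
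$$

*An equally split squeezed vacuum violates (3) with $k=m-1$ for every $m\ge2$ and every nonzero squeezing.*

The steering product of [2], supplemented by pairwise difference variances, can thus certify genuine network entanglement with a single trusted party. The violation is strict and survives sufficiently small imperfections. We do not claim that (3) has optimal noise tolerance.

When all parties are trusted, we obtain an optimal witness. With $c=\sum_ic_i>0$, define the collective variance and the two relative variances

$$
s=\frac{\Delta^2\big(\sum_iQ_i\big)}{c},\qquad
u=\frac{\sum_{i<j}\Delta^2(Q_i-Q_j)}{(m-1)c},\qquad
v=\frac{\sum_{i<j}\Delta^2(P_i-P_j)}{(m-1)c}. \tag{4}
$$

All three equal one for the quadratures of the vacuum.

**Result 3.** *For every state and all local observables with $sv<1$,*

$$
k(\rho)\ \ge\ \frac{m}{1+(m-1)\mathcal W},\qquad \mathcal W=\frac{uv-1}{u/s+sv-2}. \tag{5}
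$$

*In particular, the state is genuinely network $m$-partite entangled if*

$$
\mathcal W<\frac1{(m-1)^2}. \tag{6}
$$

*For every entangled permutation-invariant Gaussian state with one mode per party, and suitably chosen quadratures, $k(\rho)$ equals the bound (5) rounded up.*

Splitting a squeezed mode leaves the relative modes in vacuum. Then $u=v=1$, so $\mathcal W=0$, and (6) holds for any $m$, any squeezing and any loss short of total. For equal splitting this noiseless statement parallels the symmetry argument of [12]. Equation (5) adds a measurable bound and the exact noise threshold.

With excess noise $u=v=1+\epsilon$ and $s(1+\epsilon)<1$, the symmetric Gaussian state has depth $m$ if and only if

$$
(m-1)^2\,\epsilon\,(2+\epsilon)<(1+\epsilon)(s+1/s)-2 . \tag{7}
$$

For example, $s=0.1$ and $\epsilon=0.01$ suffice up to $m=21$. The anti-squeezed collective variance does not enter, so the state need not be nearly pure.

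Result 3 makes no assumption about atom numbers, which lets us ask how finely a finite condensate can be divided. Let each of $N$ atoms in a common spin state be found in each part independently with probability $1/m$. For the pure spin-mixed state at fixed squeezing, the bare spins give $\mathcal W\simeq1/N$ and reach $m\simeq\sqrt N$. One can do much better by dividing each spin, shot by shot, by the local atom number $N_i$, with outcome zero for an empty part.

**Result 4.** *(a) Fix $\nu>0$ and $0<s_0<1$. Consider spin states with*

$$
\langle\hat F(0)\rangle=\langle\hat F(\pi/2)\rangle=0,\qquad \Delta^2F(0)\le s_0N,\qquad \langle(N-\hat N_0)^2\rangle\le\nu,
$$

*where $\hat N_0$ counts the atoms in $m_{\rm F}=0$. For all sufficiently large $N$, the normalized spins fulfill (6) for every $2\le m\le N/\ln N$.*

*(b) Fix an integer $t\ge1$ and $\varepsilon>0$. For sufficiently large $N$, any $m\ge(1+\varepsilon)N/\ln N$ and any spin state, there is a biseparable state that reproduces all measurements on at most $t$ parts that conserve the local atom numbers.*

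The spin-mixed state of [2], in its undepleted-pump description at fixed squeezing, meets the hypotheses of (a). The threshold $N/\ln N$ is the point at which empty parts become likely. By (b) it is asymptotically sharp for all such few-body tests, for ordinary as well as network entanglement.

The two spin settings used to reveal steering in a condensate can therefore also show that its parts cannot have been assembled from smaller sources. An experiment must ensure that the recorded signals are local observables, so imaging crosstalk between parts has to be controlled. Reaching $N/\ln N$ would further require counting about $\ln N$ atoms per part. Result 1 applies equally to multimode optical states, where it gives the smallest sources from which a Gaussian resource can be built.

# Supplementary Materials

## Materials and Methods

### Variances and commutators

Results 2 and 3 follow from Result 1, which is proved in the Supplementary Text. For $x,y\in\mathbb R^m$, evaluating $\Gamma$ on the vector $(x,iy)$ gives

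$$
\Phi(x,y)=\Delta^2(x\cdot Q)+\Delta^2(y\cdot P)-2\sum_ix_iy_ic_i\ \ge0 . \tag{S1}
$$

For a network state, (2) implies $\Phi=x^TC_Qx+y^TC_Py+\sum_X\Phi_X$, with $C_Q,C_P\ge0$ and

$$
\Phi_X(x,y)=x^TA_Xx+y^TB_Xy-2\sum_{i\in X}x_iy_i\,c_{i,X}\ \ge0 . \tag{S2}
$$

Here $A_X,B_X\ge0$ are real and supported on $X$, and $\sum_Xc_{i,X}=c_i$. Property 3 ensures that no terms $x_iy_j$ with $i\ne j$ occur. We repeatedly use that $\mu^2a+b/\mu^2\ge2$ for all $\mu>0$, with $a,b\ge0$, implies $ab\ge1$.

We write $e_i$ for the unit vectors, $\mathbf 1=\sum_ie_i$ and $\Pi=\mathbf 1\mathbf 1^T/m$. The covariance matrices of the $\hat Q_i$ and of the $\hat P_i$ are $V_Q$ and $V_P$.

### Steering bound

The measurements in B can be made projective with local ancillas, which does not increase the depth. Their commutators $c_j$ are unknown. Put $c_{\rm B}=\sum_{j>1}c_j$, $x=(1,-g,\dots,-g)$ and $y=(1,-h,\dots,-h)$. Minimizing $\Phi(\mu x,y/\mu)\ge0$ over $\mu$ gives

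$$
c_{\rm B}\ge c_1\,\frac{1-\sqrt{S_{\rm A|B}}}{|gh|}. \tag{S3}
$$

A source containing party 1 misses at least $m-k$ parties $j$. For each of them, $\Phi_X(e_1-e_j,e_1-e_j)=\Phi_X(e_1,e_1)$. Dropping all other nonnegative terms,

$$
2c_1D-2(m-1)c_1-2c_{\rm B}=\sum_{j>1}\Phi(e_1-e_j,e_1-e_j)\ge(m-k)\sum_X\Phi_X(e_1,e_1). \tag{S4}
$$

The last sum equals $c_1(s'_{\rm A}+a'_{\rm A}-2)$, where $s'_{\rm A}=\sum_X(A_X)_{11}/c_1\le s_{\rm A}$ and $a'_{\rm A}=\sum_X(B_X)_{11}/c_1$. By (S2), $s'_{\rm A}a'_{\rm A}\ge1$. Since $z+1/z$ decreases on $(0,1]$, the sum is at least $c_1(1-s_{\rm A})^2/s_{\rm A}$. Inserting (S3) in (S4) proves (3).

The equally split squeezed vacuum has $c_i=1$, $V_Q=\mathbb 1-(1-s)\Pi$ and $V_P=V_Q^{-1}$, with $0<s<1$. Hence $D=2(m-1)$ and $s_{\rm A}=1-(1-s)/m<1$. Choose $g=-(1-s)/(2m)$ and set

$$
\tilde y=V_Qx=x-(1-s)\sigma\mathbf 1,\qquad \sigma=\frac{1-(m-1)g}{m}\in\Big(\frac1m,\frac3{2m}\Big).
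$$

Then $\tilde y_1>0$ and $\tilde y_j<0$ for $j>1$, so $y=\tilde y/\tilde y_1$ defines a gain $h>0$. The two inference variances are $x\cdot\tilde y$ and $x\cdot\tilde y/\tilde y_1^2$. This gives $\sqrt{S_{\rm A|B}}=x\cdot y=1-(m-1)|gh|$. The left side of (3) therefore vanishes, while the right side is positive for $k=m-1$.

### Witness for the network depth

Summing (S1) over $x=\mu(e_i-e_j)$, $y=(e_i-e_j)/\mu$ shows that $uv\ge1$ for every state. For $sv<1$ it follows that

$$
u/s+sv-2\ \ge\ \frac{(1-sv)^2}{sv}>0,\qquad s^2<\frac1{v^2}\le\frac uv . \tag{S5}
$$

Let the depth be $k$. We may enlarge every source to exactly $k$ parties. Define

$$
s'=\frac1c\sum_X\mathbf 1^TA_X\mathbf 1,\qquad
u'=\frac1{(k-1)c}\sum_X\ \sum_{i<j\in X}(e_i-e_j)^TA_X(e_i-e_j),
$$

and define $a'$ and $v'$ in the same way from $B_X$. For $k=1$ set $u'=v'=1$. Summing (S2) over the corresponding vectors gives $s'a'\ge1$ and $u'v'\ge1$. In addition, $s'\le s$.

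For any symmetric matrix $A$, the sum of $(e_i-e_j)^TA(e_i-e_j)$ over all pairs is $m\operatorname{tr}A-\mathbf 1^TA\mathbf 1$. If $A$ is supported on $X$, the sum over pairs within $X$ is $k\operatorname{tr}A-\mathbf 1^TA\mathbf 1$. These are related by

$$
m\operatorname{tr}A-\mathbf 1^TA\mathbf 1=\frac mk\big(k\operatorname{tr}A-\mathbf 1^TA\mathbf 1\big)+\Big(\frac mk-1\Big)\mathbf 1^TA\mathbf 1 .
$$

With $\tau=(m/k-1)/(m-1)\in[0,1]$ and $C_Q,C_P\ge0$, we obtain

$$
u\ge\tau s'+(1-\tau)u',\qquad v\ge\tau a'+(1-\tau)v' . \tag{S6}
$$

Thus $(u-\tau s')(v-\tau/s')\ge(1-\tau)^2$, which is equivalent to

$$
uv-1\ \ge\ \tau\,(u/s'+vs'-2). \tag{S7}
$$

By (S5), the function $u/z+vz$ decreases on $(0,s]$, so we may replace $s'$ by $s$. This gives $\mathcal W\ge\tau$, which is (5). For $k=m-1$ one has $\tau=1/(m-1)^2$, which gives (6).

Unequal splitting is covered as well. Suppose that any state of a mode with quadrature variance $s_0<1$ is split, and a fraction $\eta_i>0$ reaches party $i$, with $\sum_i\eta_i\le1$. Take the local quadratures divided by $\sqrt{\eta_i}$ as observables. Their differences involve only vacuum modes, so $u=v=1$. Moreover $s=1-(1-s_0)m^2/\sum_i\eta_i^{-1}<1$. Hence $\mathcal W=0$.

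### Atom number fluctuations

The witness of [2] treats the mean atom number of each part as equal in all components of a biseparable mixture. This is an additional assumption. For $m\ge3$, choose one of the $m-1$ parts of B uniformly at random, leave it empty, and spread the atoms of B over the others. The resulting state is biseparable, and the parts of B have equal mean atom numbers. The joint statistics of A and the total spin of B are unchanged, and so is that witness.

This example is not a model of the observed clouds, but it shows that mean atom numbers alone do not justify the bound. Equations (3) and (5) need no such assumption, because (2) holds for arbitrary mixtures.

## Supplementary Text

### Decomposition of the covariance matrix

The matrices of the form (2) constitute a convex cone $\mathcal K$. It is closed, since each term is positive semidefinite and bounded by $\operatorname{tr}\Gamma$.

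We first make three reductions.

- Truncating the spectrum of each $\hat R_\alpha$ to $[-n,n]$ gives covariance matrices that converge to $\Gamma$ as $n\to\infty$. It suffices to treat bounded observables.
- For bounded observables, $\Gamma$ is continuous in trace norm. It suffices to treat states of the form (1).
- For such states, $\Gamma$ is the average of the matrices $\Gamma^\lambda$ plus the real covariance matrix of the means $\langle\hat R_\alpha\rangle_\lambda$. The latter belongs to $\mathcal K$, so it suffices to treat a single $\lambda$.

Purify each source, giving the purifying system to one of its parties. Dilate each channel to a unitary, counting its pure ancilla as part of one of that party's sources. The input is now $|\Psi\rangle=|\psi_1\rangle\otimes\dots\otimes|\psi_L\rangle$, with sources $X_1,\dots,X_L$. Each $\hat R_\alpha$ becomes a bounded Hermitian operator $\hat O_\alpha$ on the shares of its party.

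Following the telescoping idea of [13], let $\hat K_l$ act as the identity on the first $l$ sources and project the others onto $|\psi_{>l}\rangle=|\psi_{l+1}\rangle\otimes\dots\otimes|\psi_L\rangle$. Then $|\Psi\rangle\langle\Psi|=\hat K_0\le\hat K_1\le\dots\le\hat K_L=\mathbb 1$. Set

$$
(\Gamma_{X_l})_{\alpha\beta}=\langle\Psi|\hat O_\alpha(\hat K_l-\hat K_{l-1})\hat O_\beta|\Psi\rangle . \tag{S8}
$$

These are Gram matrices, and their sum is $\Gamma$. If the party of $\beta$ is not in $X_l$, then $\hat O_\beta|\Psi\rangle$ still contains the factor $|\psi_l\rangle$ and is annihilated by $\hat K_l-\hat K_{l-1}$. This proves property 2.

For property 3, let $\bar O_\alpha=\langle\psi_{>l}|\hat O_\alpha|\psi_{>l}\rangle$. This Hermitian operator acts only on its own party's shares of the first $l$ sources, and

$$
\langle\Psi|\hat O_\alpha\hat K_l\hat O_\beta|\Psi\rangle=\langle\psi_{\le l}|\bar O_\alpha\bar O_\beta|\psi_{\le l}\rangle .
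$$

For different parties, $\bar O_\alpha$ and $\bar O_\beta$ commute, so this number is real for every $l$. The same then holds for (S8).

### Preparation of Gaussian states

As in the fermionic construction of [17], each party will add linear combinations of its shares. Write $\Gamma=V+i\Omega$, where $[\hat R_\alpha,\hat R_\beta]=2i\Omega_{\alpha\beta}$, and $\Gamma_X=V_X+i\Omega_X$. Property 3 and the reality of $C$ give

$$
\Omega_X=\bigoplus_{i\in X}\Omega_{i,X},\qquad \sum_X\Omega_{i,X}=\Omega_i ,
$$

where $\Omega_i$ is the canonical commutator matrix of party $i$.

Each real antisymmetric block can be written as $\Omega_{i,X}=T_{i,X}(J\oplus0)T_{i,X}^T$, with $T_{i,X}$ real and invertible and $J$ a standard symplectic matrix of the appropriate size. With $T_X=\bigoplus_{i\in X}T_{i,X}$, and after reordering coordinates,

$$
T_X^{-1}\Gamma_XT_X^{-T}=\begin{pmatrix}V'+iJ&Y\\Y^T&Z\end{pmatrix}\ge0 ,
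$$

where $V'$, $Y$ and $Z$ are real. Positivity implies $YZ^+Z=Y$ and $V'-YZ^+Y^T+iJ\ge0$, with $Z^+$ the pseudoinverse. Hence $V'-YZ^+Y^T$ is the covariance matrix of a Gaussian quantum state, each of whose modes belongs to one party of $X$.

The shared randomness contains independent centered Gaussian vectors $\xi_X$ with covariance $Z$. Source $X$ prepares the Gaussian state just found, displaced by $YZ^+\xi_X$. If $\hat r_X$ denotes its quadratures, the vector $\hat R^{(X)}=T_X(\hat r_X,\xi_X)$ has complex covariance $\Gamma_X$.

The shared randomness also contains an independent Gaussian vector $\zeta$ with covariance $C$ and the desired mean. Party $i$ forms

$$
\hat R_i=\zeta_i+\sum_{X\ni i}\hat R_i^{(X)} .
$$

For fixed $\xi_X$ and $\zeta$, these are affine functions of its own quadratures, with commutator matrix $\sum_X\Omega_{i,X}=\Omega_i$. They are thus canonical. A local Gaussian unitary maps them onto output modes, and the remaining modes are discarded. The averaged output is Gaussian with covariance $C+\sum_XV_X=V$. This completes the proof of Result 1.

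### Symmetric Gaussian states

A permutation-invariant state with one mode per party has one $2\times2$ covariance matrix for the collective mode and one for all relative modes. A single symplectic map, applied at every party, diagonalizes both: first make one proportional to the identity, then rotate. In this form the $Q$–$P$ covariances vanish and

$$
V_Q=s\Pi+u(\mathbb 1-\Pi),\qquad V_P=a\Pi+v(\mathbb 1-\Pi),\qquad sa\ge1,\quad uv\ge1 . \tag{S9}
$$

If $sv\ge1$ and $ua\ge1$, put $z=\min(s,u)$. Then $V_Q\ge z\mathbb 1$ and $V_P\ge\mathbb 1/z$, so the state is fully separable. For an entangled state we may therefore assume $sv<1$, after a quarter rotation of the quadratures if necessary.

In that case $u>s$, and $\mathcal W<1$ because

$$
(u/s+sv-2)-(uv-1)=(u-s)(1/s-v)>0 .
$$

Let $k$ be the bound (5) rounded up, so that $\tau\le\mathcal W<1$. Define

$$
u'=\frac{u-\tau s}{1-\tau},\qquad v'=\frac{v-\tau/s}{1-\tau}.
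$$

Then $u'>0$, and $\mathcal W\ge\tau$ is equivalent to $u'v'\ge1$. Thus $(s,1/s,u',v')$ are valid parameters $(s,a,u,v)$ of a symmetric $k$-mode state.

On each subset $X$ of size $k$, let $\Gamma_X$ be the complex covariance matrix of that state multiplied by $\omega=(m/k)\binom mk^{-1}$. Write $\mathbb 1_X$ for the projector onto the coordinates in $X$, and $\Pi_X$ for the projector onto their uniform vector. Permutation symmetry, the action on $\mathbf 1$ and the trace give

$$
\omega\sum_X\mathbb 1_X=\mathbb 1,\qquad \omega\sum_X\Pi_X=\Pi+\tau(\mathbb 1-\Pi).
$$

Hence $\sum_X\Gamma_X$ has canonical commutators and parameters $(s,1/s,u,v)$. The remainder is the real matrix $(a-1/s)\Pi\ge0$ in the $P$ block, which we take as $C$. By Result 1 the depth is at most $k$. This completes the proof of Result 3.

### Division of a finite condensate

Let $|0\rangle$ be the level $m_{\rm F}=0$ and $|b\rangle=(|{+1}\rangle+|{-1}\rangle)/\sqrt2$. With the phase offset absorbed in $|b\rangle$, the spins $\hat F(0)$ and $\hat F(\pi/2)$ are sums over atoms of

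$$
\hat q=|b\rangle\langle0|+|0\rangle\langle b|,\qquad \hat p=i|b\rangle\langle0|-i|0\rangle\langle b| .
$$

These obey $[\hat q,\hat p]=2i(|0\rangle\langle0|-|b\rangle\langle b|)$ and $\hat q^2=\hat p^2=|0\rangle\langle0|+|b\rangle\langle b|$. We abbreviate

$$
\bar z=\frac{\langle\hat N_0-\hat N_b\rangle}N,\qquad \bar e=\frac{\langle\hat N_0+\hat N_b\rangle}N,\qquad \kappa_q=\langle\hat q\otimes\hat q\rangle,\qquad \kappa_p=\langle\hat p\otimes\hat p\rangle ,
$$

where the last two averages refer to two distinct atoms. Bosonic symmetry gives

$$
\kappa_q+\kappa_p=\frac{4\langle\hat N_0\hat N_b\rangle}{N(N-1)} . \tag{S10}
$$

For measurements that conserve the local atom numbers, the split state is a mixture over multinomial occupations $(N_1,\dots,N_m)$, with $N_i$ of the atoms given to part $i$. Take $\hat Q_i=f(\hat N_i)\hat F_i(0)$ and $\hat P_i=f(\hat N_i)\hat F_i(\pi/2)$, and define

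$$
w_1=\mathbb E[f(N_1)^2N_1],\quad w_2=\mathbb E[f(N_1)^2N_1^2],\quad w_{12}=\mathbb E[f(N_1)N_1f(N_2)N_2].
$$

The means vanish by hypothesis. Further, $c_i=w_1\bar z$, $\langle\hat Q_i^2\rangle=w_1(\bar e-\kappa_q)+w_2\kappa_q$, and $\langle\hat Q_i\hat Q_j\rangle=w_{12}\kappa_q$ for $i\neq j$. With $\delta=(w_2-w_{12})/w_1$ and $N_{\rm eff}=mw_{12}/w_1$, this yields exactly

$$
u=\frac{\bar e-(1-\delta)\kappa_q}{\bar z},\qquad v=\frac{\bar e-(1-\delta)\kappa_p}{\bar z},\qquad s=u+\frac{N_{\rm eff}\,\kappa_q}{\bar z}. \tag{S11}
$$

**Bare spins.** For $f=1$ one has $\delta=1$ and $N_{\rm eff}=N-1$, so $u=v=\bar e/\bar z$. The spin-mixed state with squeezing parameter $r$ has $\langle\hat N_b\rangle\simeq\sinh^2r$ and $s\simeq e^{-2r}$ [2]. The numerator of $\mathcal W$ is then $\simeq4\sinh^2r/N$ and the denominator is $\simeq4\sinh^2r$, so $\mathcal W\simeq1/N$.

**Normalized spins.** Take $f(n)=1/n$ and $f(0)=0$, and let $\ell=N/m\ge\ln N$. Now $w_2$ is the probability that one given part is occupied, and $w_{12}$ the probability that two are. Hence

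$$
w_2\ge1-e^{-\ell},\qquad 0\le w_2-w_{12}\le e^{-\ell}.
$$

The Cauchy-Schwarz inequality gives $w_1\ge w_2^2/\ell$. For an upper bound we use

$$
\frac1n\le\frac1{n+1}+\frac3{(n+1)(n+2)}\qquad(n\ge1).
$$

The binomial averages of $1/(n+1)$ and $1/[(n+1)(n+2)]$ are at most $1/\ell$ and $1/\ell^2$, so $w_1\le(1+3/\ell)/\ell$. For large $N$, uniformly in $m$, we conclude that

$$
N_{\rm eff}=N(1+o(1)),\qquad 0\le\delta\le2\ell e^{-\ell}.
$$

The depletion bound gives $\bar z,\bar e=1-O(1/N)$ and, by (S10), $\kappa_q+\kappa_p=O(1/N)$. From $0\le\Delta^2F(0)=N\bar e+N(N-1)\kappa_q\le s_0N$ we get $\kappa_q=O(1/N)$ and $N\kappa_q\le s_0-1+o(1)$. Therefore $u,v\to1$ and $s\le s_0+o(1)$. In particular $sv<1$, and by (S5) the denominator of $\mathcal W$ is bounded away from zero.

For the numerator, (S10) and (S11) give

$$
u+v-2=\frac{4\big[\langle\hat N_b(N-1-\hat N_0)\rangle+\delta\langle\hat N_0\hat N_b\rangle\big]}{\bar z\,N(N-1)}
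\le\frac{4\nu}{\bar z}\Big[\frac1{N(N-1)}+\frac{2e^{-\ell}}m\Big].
$$

Since $uv\le(u+v)^2/4$, it follows that

$$
(m-1)^2\,\mathcal W=O\big(m^2/N^2+me^{-\ell}\big)=O(1/\ln N).
$$

This tends to zero, which proves Result 4(a).

### Limit for few-body witnesses

We construct a distribution of occupations that always has an empty part and has the same $t$-part marginals as the multinomial distribution.

Choose a fixed integer $G>t$ with $G/(G-t)<1+\varepsilon$, and form $G$ disjoint groups of $n=\lfloor m/G\rfloor$ parts. Condition on the group of every atom, and on the part of every atom outside the groups. The atoms within each group are then placed uniformly and independently.

Select the $t+1$ groups with the fewest atoms, breaking ties by a fixed rule. Each selected group $l$ contains $M_l\le N/(G-t)$ atoms. For large $N$ we thus have $M_l/(n-1)\le\theta\ln N$ with a fixed $\theta<1$. The number of its empty parts has mean

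$$
\mu_l=n(1-1/n)^{M_l}\ge nN^{-\theta}\to\infty .
$$

Its variance is at most $\mu_l$, because $(1-2/n)^{M_l}\le(1-1/n)^{2M_l}$. By Chebyshev's inequality, the probability $p_l$ that group $l$ has no empty part satisfies $p_l\le1/\mu_l\le1/2$.

Let $\chi_l=1$ if group $l$ has no empty part, and $\chi_l=-p_l/(1-p_l)$ otherwise. These variables are conditionally independent, with mean zero and $|\chi_l|\le1$. Reweight the conditional distribution by

$$
1-\prod_{l=1}^{t+1}\chi_l\ \ge0 . \tag{S12}
$$

Any $t$ parts miss at least one selected group. The product therefore averages to zero given their occupations, so the normalization and all $t$-part marginals are unchanged. The weight vanishes unless some part is empty.

Finally, average over the conditioning and distribute the same spin state according to the new occupations. Every component is a product of an empty part with the rest, so the mixture is biseparable. Given the occupations of any $t$ parts, their reduced state does not depend on the other occupations. All number-conserving measurements on those parts are thus reproduced, which proves Result 4(b).
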